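\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{exem}[theo]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pn}{\mathbb{P}^2}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\car}{\mathrm{char}}
\newcommand{\Ine}{\mathrm{Ine}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\pto}{\rightsquigarrow}

\title[Inertia group of elliptic curves: short proofs]{On Blanc's theorems on the inertia group of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, valid in any characteristic, of Blanc's theorem that the group of plane Cremona transformations fixing a smooth cubic pointwise is generated in degree $3$. It consists in moving the base-points of a quadratic map in their linear equivalence class on the cubic.

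We also simplify the proofs of the two other theorems of Blanc's article, on the elements of finite order and on the free product of cubic involutions.
\end{abstract}
\maketitle

\section{Introduction}
The ground field $\K$ is algebraically closed. Following Gizatullin \cite{Giz}, the \emph{inertia group} $\Ine(C)$ of an irreducible curve $C\subset\Pn$ consists of the birational transformations of $\Pn$ that restrict to the identity on $C$. For curves of geometric genus $1$, this group is described by the three main theorems of Blanc's article \cite{Bla}; see also the survey \cite{BPV}. We reprove all three, under their original hypotheses and without using any result of \cite{Bla}.

The first one, which is our main object, gives generators.

\begin{theo}[Blanc]\label{ThmGen}
Let $C\subset\Pn$ be a smooth cubic. The least degree of a non-trivial element of $\Ine(C)$ is $3$, and the elements of degree $3$ generate $\Ine(C)$.
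\end{theo}

The only earlier proof that we know is that of \cite{Bla}. It starts from Pan's factorisation into quadratic maps that preserve $C$ and have proper base-points \cite{Pan}, and shortens the factorisation from one end. This is done with explicit equations for cubic maps and a discussion of the relative positions of two triples of base-points.

We keep the idea of merging two consecutive quadratic maps, but view the base-points of each as a divisor on the cubic. Moving this divisor in its linear system changes the map by an element of the inertia group, of degree at most $3$ if one point stays in place. After two such moves the two maps share two base-points, and they merge (Lemma~\ref{Lem:Merge}). There are no equations for cubic maps and no cases, and Pan's theorem is not quoted. The proof also shows that an element of degree $d\geq3$ is a product of at most $2d-4$ cubic ones.

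The second theorem describes the torsion.

\begin{theo}[Blanc]\label{ThmFinite}
Suppose that $\car(\K)\neq2,3,5$. Let $C\subset\Pn$ be an irreducible curve of geometric genus $1$, and let $g\in\Ine(C)$ have finite order $n>1$. Then $n\leq6$, and $g$ is birationally conjugate to the automorphism $x_0\mapsto\zeta x_0$, with $\zeta$ a primitive $n$-th root of unity, of a smooth Del Pezzo surface $S$ of the following form, where $L_i$ is a form of degree $i$ and $\lambda_i\in\K$.
\[
\begin{array}{|c|l|l|}
\hline
n&\text{equation of }S&\text{ambient space}\\
\hline
2&\sum_{i=0}^4x_i^2=\sum_{i=0}^4\lambda_ix_i^2=0&\PP^4\\
3&x_0^3+L_3(x_1,x_2,x_3)=0&\PP^3\\
4&x_3^2=x_0^4+L_4(x_1,x_2)&\PP(1,1,1,2)\\
5&x_3^2=x_2^3+\lambda_1x_1^4x_2+\lambda_2x_1^6+x_0^5x_1&\PP(1,1,2,3)\\
6&x_3^2=x_2^3+\lambda_1x_1^4x_2+\lambda_2x_1^6+x_0^6&\PP(1,1,2,3)\\
\hline
\end{array}
\]
The image of the fixed curve under any birational morphism $S\to\Pn$ is a smooth cubic.
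\end{theo}

Here the gain is more modest. As in \cite{Bla}, we pass to an equivariant minimal model. We then use two standard tools of the theory (see \cite{deF,DI}), namely orbits of $(-1)$-curves and the Lefschetz formula. They replace the search for reducible invariant curves on each surface, and they dispose of the orders divisible by the characteristic.

For the third theorem, let $C$ be a smooth cubic and $\car(\K)\neq2$. A general line through a point $p\in C$ meets $C$ in two further points, and has a unique involution fixing both. These involutions together form the \emph{cubic involution} $\sigma_p\in\Ine(C)$.

\begin{theo}[Blanc]\label{ThmFree}
Suppose that $\car(\K)\neq2$, and let $C\subset\Pn$ be a smooth cubic. The involutions $\sigma_p$, $p\in C$, generate the free product $\star_{p\in C}\langle\sigma_p\rangle$.
\end{theo}

Blanc gave a short argument in \cite{Bla13} for centres none of which is a base-point of the involution attached to another. The general case is obtained in \cite{Bla} by a simultaneous induction on six families of inequalities, two of them infinite. We follow \cite{Bla} in showing that the degree increases along a reduced word, and the two inequalities that we use occur there. What is new is that these two suffice, thanks to the Hodge index theorem.

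\section{Reminders}
Let $f$ be a birational transformation of $\Pn$ of degree $d$. We write $m_a=m_a(f)$ for the multiplicity of its homaloidal net at a proper or infinitely near point $a$. The following facts are classical (see \cite{AC}). We have $\deg f^{-1}=d$; if $a$ is infinitely near to $b$, then $m_a\leq m_b$; and
\begin{equation}\label{EqNoether}
\sum m_a=3d-3,\qquad \sum m_a^2=d^2-1.
\end{equation}
Intersecting the net of $f$ with that of a second transformation $h$ gives
\begin{equation}\label{EqComp}
\deg(fh^{-1})=\deg f\cdot\deg h-\sum m_a(f)\,m_a(h).
\end{equation}

Let $C$ be a smooth cubic, and let $H$ be the class of its line sections. The proper or infinitely near points of $C$ above a given $p\in C$ form a single chain, starting at $p$. We identify an effective divisor $\sum n_pp$ on $C$ with the set made of the first $n_p$ points of each chain. Finally, if $C'$ is also a smooth cubic, the notation
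\[f\colon C\pto C'\]
means that $f$ is a birational transformation of $\Pn$ that sends $C$ birationally onto $C'$.

\begin{lemm}[\cite{Pan,BPV}]\label{Lem:Base}
Every base-point of a map $f\colon C\pto C'$ lies on $C$, as a proper or infinitely near point.
\end{lemm}
\begin{proof}
We have $3=\deg C'=3d-\sum m_a$, the sum being over the base-points that lie on $C$. By \eqref{EqNoether} there are no others.
\end{proof}

\section{Examples}
Let $C$ be a smooth cubic. We describe the two classical kinds of maps that we need.

\begin{exem}[Quadratic maps]\label{Exa:Quad}
Let $A\not\sim H$ be an effective divisor of degree $3$ on $C$. Its three points are not collinear. In suitable coordinates, the net of conics through them is
\[\langle xy,yz,zx\rangle,\qquad\langle x^2,xy,yz\rangle\qquad\text{or}\qquad\langle xy,y^2,yz-x^2\rangle,\]
according as $A$ is supported at three, two or one point. It defines a quadratic birational map $q_A$ with base-points $A$, unique up to composition on the left with $\PGL(3,\K)$. The net cuts on $C$, outside $A$, a system of degree $3$ and dimension $2$. Hence \emph{$q_A$ embeds $C$ as a smooth cubic, by the complete system $|2H-A|$}.

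By Lemma~\ref{Lem:Base}, every quadratic map $C\pto C'$ is of this form.
\end{exem}

\begin{lemm}\label{Lem:Low}
An element of $\Ine(C)$ of degree at most $2$ is the identity.
\end{lemm}
\begin{proof}
A linear one fixes four points in general position. A quadratic one would be some $q_A$ with $2H-A\sim H$, whereas $A\not\sim H$.
\end{proof}

\begin{exem}[Cubic involutions; used only in Section~\ref{Sec:Free}]\label{Exa:Inv}
Suppose that $\car(\K)\neq2$, and let $\mathbb{F}_1\to\Pn$ be the blow-up of $p\in C$. The ruling of $\mathbb{F}_1$ restricts to a double cover $C\to\PP^1$, ramified at the four solutions $a$ of $2a+p\sim H$. Let $T(p)\subset\mathbb{F}_1$ be the set of these four points. If $p$ is an inflexion point, one of them is infinitely near to $p$; in all cases $p\notin T(p)$. We claim that \emph{$\sigma_p$ lifts to an automorphism of the blow-up of $\mathbb{F}_1$ at $T(p)$, which exchanges the two components of each of the four singular fibres} (compare \cite{Bla,Bla13}).

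Indeed, take $p=(1:0:0)$ and write $C$ as $F_1x^2+F_2x+F_3=0$, with $F_i$ a form of degree $i$ in $y,z$. Then $\sigma_p$ acts on the fibres of the ruling by the matrix
\[M=\begin{pmatrix}-F_2&-2F_3\\2F_1&F_2\end{pmatrix}.\]
The quartic $\det M=4F_1F_3-F_2^2$ vanishes at the four branch points, so its zeros are simple. Near each of them $M$ is therefore an elementary transformation: it blows up the point $\ker M$ of the fibre, and contracts the fibre to the point $\operatorname{im}M$. As $M$ has trace zero, these points coincide. They are the double root of $F_1x^2+F_2x+F_3$, that is, the point of $T(p)$ on the fibre.
\end{exem}

\section{Generation by the cubic elements}
The first lemma is Noether's classical reduction step; compare \cite[Theorem 1.4]{Pan}. Infinitely near points cause no trouble, since they all lie on a smooth curve.

\begin{lemm}\label{Lem:Noether}
If $f\colon C\pto C'$ has degree $d>1$, there is a quadratic map $q\colon C\pto\Gamma$ with $\deg(fq^{-1})<d$.
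\end{lemm}
\begin{proof}
By \eqref{EqNoether}, all multiplicities are at most $d-1$ and there are at least three base-points. Order them so that $m_1\geq m_2\geq\cdots$, each point coming before those infinitely near to it. Then
\[(d-1)(d+1-3m_3)=\sum m_i(m_i-m_3)\leq(d-1)(m_1+m_2-2m_3),\]
so $m_1+m_2+m_3>d$. The first three points form a divisor $A$ on $C$ by Lemma~\ref{Lem:Base}. They are not collinear by B\'ezout's theorem, so $A\not\sim H$. By \eqref{EqComp}, $q=q_A$ has the required property.
\end{proof}

The second lemma is the heart of the proof.

\begin{lemm}\label{Lem:Merge}
Let $u\colon\Gamma\pto C$ and $v\colon\Gamma\pto C'$ have degree at most $2$. There is a product $g$ of at most two cubic elements of $\Ine(C)$ such that $\deg(vu^{-1}g)\leq2$.
\end{lemm}
\begin{proof}
If $u$ or $v$ is linear, take $g=1$. Otherwise, let $A_0$ and $B$ be the divisors of base-points of $u$ and $v$ on $\Gamma$. Choose points $a,b,b'\in\Gamma$ with $a\leq A_0$ and $b+b'\leq B$. Since $|A_0|$ has dimension $2$, it contains divisors
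\[A_1\geq a+b\qquad\text{and}\qquad A_2\geq b+b'.\]
The maps $u_0=u$, $u_1=q_{A_1}$ and $u_2=q_{A_2}$ embed $\Gamma$ by the same complete linear system. After composing $u_1$ and $u_2$ with linear maps, we may thus assume that all three agree on $\Gamma$. Then $u_0u_1^{-1}$ and $u_1u_2^{-1}$ belong to $\Ine(C)$.

Now $A_0$ and $A_1$ share a point, and so do $A_1$ and $A_2$. By \eqref{EqComp}, these two elements have degree at most $4-1$, so each is cubic or trivial (Lemma~\ref{Lem:Low}). Let $g=u_0u_2^{-1}$ be their product. As $A_2$ and $B$ share two points, $vu^{-1}g=vu_2^{-1}$ has degree at most $4-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmGen}]
We claim that for every $f\colon C\pto C'$ of degree $d\geq2$, there is a product $g$ of at most $2d-4$ cubic elements of $\Ine(C)$ with $\deg(fg)\leq2$. This is clear if $d=2$. If $d\geq3$, Lemma~\ref{Lem:Noether} applied to $f^{-1}$ gives a quadratic map $q\colon C'\pto\Gamma$ with $2\leq\deg(qf)<d$. By induction, $\deg(qfg_1)\leq2$ for a product $g_1$ of at most $2d-6$ cubic elements. The claim follows from Lemma~\ref{Lem:Merge} with $u=(qfg_1)^{-1}$ and $v=q^{-1}$, since $vu^{-1}=fg_1$.

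If $f\in\Ine(C)$ is non-trivial, then $d\geq3$ and $fg=1$ by Lemma~\ref{Lem:Low}. So the cubic elements generate $\Ine(C)$.

It remains to see that they exist. Let $q_A\colon\Gamma\pto C$ be the inverse of any map of Example~\ref{Exa:Quad}, and let $A'\sim A$ share exactly one point with $A$. Normalise $q_{A'}$ to agree with $q_A$ on $\Gamma$. Then $q_Aq_{A'}^{-1}\in\Ine(C)$ has degree $3$.
\end{proof}

\section{The torsion elements}
In this section $\car(\K)\neq2,3,5$. We use three general facts on rational surfaces.

\begin{itemize}
\item[(a)] A Cremona transformation of finite order is conjugate to an automorphism $g$ of a smooth projective rational surface $S$ such that either $g$ preserves a conic bundle $S\to\PP^1$, or $S$ is a Del Pezzo surface and $\Pic(S)^g$ has rank~$1$ (see \cite{Isk,DI,Dol}).

\item[(b)] A Del Pezzo surface $S$ other than $\Pn$ and $\PP^1\times\PP^1$ is the blow-up of $9-d$ points of $\Pn$, where $1\leq d=K_S^2\leq8$. For $d=3,2,1$, the ring $R=\bigoplus_m H^0(S,-mK_S)$ is $\K[x_0,\dots,x_3]/(\Phi)$, with respective weights $(1,1,1,1)$, $(1,1,1,2)$, $(1,1,2,3)$. Here $\Phi$ is respectively
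\[L_3(x_0,\dots,x_3),\quad x_3^2-L_4(x_0,x_1,x_2),\quad x_3^2-x_2^3-L_4(x_0,x_1)x_2-L_6(x_0,x_1)\]
(see \cite[III.3]{Kol}).

\item[(c)] If an automorphism $h$ of a smooth projective rational surface $S$ has finite order, invertible in $\K$, then its fixed locus is smooth, of Euler characteristic $2+\operatorname{tr}(h\,|\Pic(S))$. This is the Lefschetz formula; see \cite[Theorem 3.2]{DL} for positive characteristic.
\end{itemize}

Let $g$ be as in Theorem~\ref{ThmFinite}. We choose a model $S$ as in (a), and still write $C\subset S$ for the fixed curve of geometric genus $1$. The conic bundle case is well known (compare \cite{BaB,BPV}).

\begin{lemm}\label{Lem:Conic}
If $g$ preserves a conic bundle, then $n=2$, and the birational conjugacy class of $g$ depends only on the field $\K(C)$.
\end{lemm}
\begin{proof}
The non-rational curve $C$ dominates the base, so $g$ acts trivially on the base. By Tsen's theorem $g\in\PGL(2,\K(t))$. As $g\neq1$ and $C$ is not rational, $\K(C)$ is a quadratic extension $\K(t)(\sqrt f)$. In a suitable fibre coordinate $C$ is given by $x^2=f$, and then $g(x)=(ax+bf)/(bx+a)$ with $a,b\in\K(t)$, $b\neq0$.

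The ratio $(a+b\sqrt f)/(a-b\sqrt f)$ of the eigenvalues is a root of unity other than~$1$. It lies in $\K$ and is inverted by Galois conjugation, so it equals $-1$. Hence $g(x)=f/x$. Finally, the extension $\K(C)/\K(t)$ is determined up to isomorphism by $\K(C)$, since the translations of an elliptic curve act transitively on its divisor classes of degree~$2$.
\end{proof}

\begin{lemm}\label{Lem:DP}
If $S$ is a Del Pezzo surface of degree $d$ and $\Pic(S)^g$ has rank $1$, then $n$ is invertible in $\K$, the curve $C$ is smooth and anticanonical, $d$ divides $n$, and $d\leq3$. Moreover $n\geq3$, and $n\geq5$ if $d=1$.
\end{lemm}
\begin{proof}
A non-trivial automorphism of $\Pn$ or $\PP^1\times\PP^1$ fixes only rational curves, so $d\leq8$ and $S$ contains a $(-1)$-curve $E$. Let $\ell$ be the length of its orbit. The sum of the orbit is proportional to $K_S$, hence equal to $-(\ell/d)K_S$. Intersecting with $E$ gives
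\begin{equation}\label{EqOrbit}
\ell/d=-1+\sum_{k=1}^{\ell-1}E\cdot g^k(E).
\end{equation}
Thus $d$ divides $\ell$, which divides $n$.

Suppose that $p=\car(\K)\geq7$ divides $n$. Take a model as in (a) for $g^{n/p}$. By Lemma~\ref{Lem:Conic} and the above, it is a Del Pezzo surface whose degree $d'\leq8$ divides $p$. The orthogonal of its canonical class has rank $9-d'$ and no non-zero invariant vector, so $p-1$ divides $9-d'$. This fails both for $d'=1$ and for $d'=p=7$.

So (c) applies, and $C$ is smooth. Its class is a positive multiple of $-K_S$, hence is $-K_S$ by adjunction. All the curves $g^k(E)$ pass through the fixed point $E\cap C$, so \eqref{EqOrbit} gives $\ell/d\geq\ell-2$. Thus $(\ell/d)(d-1)\leq2$, and $d\leq3$.

For $0<k<n$, the fixed locus of $g^k$ is smooth and contains the ample curve $C$. It therefore consists of $C$ and a finite number $e_k$ of other points. The traces of the powers of $g$ on $\Pic(S)$ have average $1$, so (c) gives
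\[e_1+\dots+e_{n-1}=3n+d-12.\]
This excludes $n=2$ and $(n,d)=(3,1)$. If $(n,d)=(4,1)$, then $e_1=e_3$ forces $e_1=0$ and $e_2=1$. This is absurd, as $g$ must fix the only isolated fixed point of $g^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmFinite}]
Suppose that $n=2$. Write the smooth model of $C$ as the curve $\sum_{i=1}^4x_i^2=\sum_{i=1}^4\lambda_ix_i^2=0$ in $\PP^3$, with distinct $\lambda_i$, and choose a fifth value $\lambda_0$. The first line of the table then gives an involution of a Del Pezzo surface that fixes this curve. By Lemma~\ref{Lem:DP}, this involution and $g$ both fall in the conic bundle case of (a). They are conjugate by Lemma~\ref{Lem:Conic}.

Suppose that $n\geq3$, so that Lemma~\ref{Lem:DP} applies. In (b), choose $x_0$ to be an equation of $C$. The automorphism $g$ acts on the line bundle $-K_S|_C$ by a constant. Dividing its action on $-K_S$ by this constant, we get an action of $\langle g\rangle$ on $R$ that is trivial on $R/(x_0)$. Replace $x_1,x_2,x_3$ by their averages under $\langle g\rangle$. This does not change them modulo $x_0$, so it does not change $\Phi_0=\Phi(0,x_1,x_2,x_3)\neq0$. Now $g$ acts by $x_0\mapsto\zeta x_0$, where $\zeta$ has order $n$.

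The relation $\Phi$ is semi-invariant, hence invariant because $\Phi_0$ is. It involves $x_0$, since $S$ is not birational to $C\times\PP^1$. So it is a non-constant polynomial in $x_0^n$, and $n\leq\deg\Phi$. By Lemma~\ref{Lem:DP}, $(n,d)$ is $(3,3)$, $(4,2)$, $(5,1)$ or $(6,1)$. Then $\Phi-\Phi_0$ is a non-zero scalar multiple of $x_0^3$, $x_0^4$, $x_0^5x_1$ or $x_0^6$ respectively, and rescaling $x_0$ gives the table.

In all cases the fixed curve is anticanonical. Its image under a birational morphism $S\to\Pn$ is thus a cubic of geometric genus $1$, which is smooth.
\end{proof}

\section{The free product of the cubic involutions}\label{Sec:Free}
In this section $\car(\K)\neq2$, the curve $C$ is a smooth cubic, and $P\subset C$ is a finite set. For $p,q\in P$ we write $p\succ q$ if $q\in T(p)$, as in \cite{Bla}. The equation $2a+p\sim H$ shows that the sets $T(p)$ are pairwise disjoint, and that $p\succ q$ and $q\succ p$ never hold together.

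Let $S\to\Pn$ be the blow-up of $P\cup\bigcup_{p\in P}T(p)$. The class $L$ of a line and the total exceptional classes $E_a$ form an orthogonal basis of $\Pic(S)$. For $p\in P$, put
\[\Sigma_p=\sum_{a\in T(p)}E_a,\qquad\Delta_p=2L-2E_p-\Sigma_p.\]
Then $\Delta_p^2=-4$. For $p\neq q$, the product $\Delta_p\cdot\Delta_q$ is $2$ if $p\succ q$ or $q\succ p$, and is $4$ otherwise.

\begin{lemm}\label{Lem:Action}
For $p\in P$, the map $\sigma_p$ lifts to an automorphism of $S$, and $\sigma_pE_a=L-E_p-E_a$ for $a\in T(p)$. If the four $E_a$, $a\in T(p)$, have the same coefficient in a class $X$, then
\begin{equation}\label{EqRefl}
\sigma_pX=X+\tfrac12(X\cdot\Delta_p)\Delta_p.
\end{equation}
In particular $\sigma_pL=L+\Delta_p$ and $\sigma_p\Delta_p=-\Delta_p$.
\end{lemm}
\begin{proof}
We obtain $S$ from the surface of Example~\ref{Exa:Inv} by successively blowing up points of the fixed curve. So $\sigma_p$ lifts to $S$, fixes $L-E_p$ and all $E_c$ with $c\notin\{p\}\cup T(p)$, and acts on the $E_a$, $a\in T(p)$, as stated. Hence $\sigma_p\Sigma_p=\Sigma_p+2\Delta_p$. The invariance of $K_S$ gives $\sigma_pL=L+\Delta_p$, and so $\sigma_pE_p=E_p+\Delta_p$. This is \eqref{EqRefl} for $X=E_c,\Sigma_p,L,E_p$.
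\end{proof}

For $p,a\in P$ with $p\succ a$, put
\[X_{p,a}=\sigma_p(\Delta_p+\Delta_a)=2L+2E_a-\Sigma_p-\Sigma_a.\]
The first expression gives $X_{p,a}^2=-4$ and $X_{p,a}\cdot\Delta_p=2$. Let $q\in P\setminus\{p\}$. The second expression shows that the coefficients of $X_{p,a}$ are constant on $T(q)$, and that $X_{p,a}\cdot\Delta_q$ is $2$ if $q\in T(p)\cup T(a)$ and is $4$ otherwise. We set
\[\mathcal{X}_p=\{\Delta_p\}\cup\{X_{p,a}\mid a\in P,\ p\succ a\}.\]

\begin{prop}\label{Prop:Pos}
Let $p_1,\dots,p_m\in P$ with $p_i\neq p_{i+1}$, and put $D_0=L$, $D_i=\sigma_{p_i}D_{i-1}$. Let $p\in P$, with $p\neq p_m$ if $m\geq1$. Then $X\cdot D_m>0$ for every $X\in\mathcal{X}_p$.
\end{prop}
\begin{proof}
We argue by induction on $m$. For $m=0$ we have $X\cdot L=2$. Let $m\geq1$ and $q=p_m$, so that $X\cdot D_m=\sigma_qX\cdot D_{m-1}$.

If $X=\Delta_p$ and $q\succ p$, then $\sigma_qX=X_{q,p}+\Delta_q$ is a sum of two elements of $\mathcal{X}_q$, and the induction hypothesis applies. Otherwise \eqref{EqRefl} gives
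\[\sigma_qX=X+k\Delta_q,\qquad k=\tfrac12X\cdot\Delta_q\in\{1,2\}.\]
The induction hypothesis applies to both terms unless $m\geq2$ and $p=p_{m-1}$, which we now assume.

If $X=\Delta_p$ and $p\succ q$, then $\sigma_qX=\Delta_p+\Delta_q=\sigma_pX_{p,q}$, so $X\cdot D_m=X_{p,q}\cdot D_{m-2}>0$ by induction.

In the remaining cases,
\[\sigma_qX\cdot\Delta_p=X\cdot\Delta_p+k\,\Delta_q\cdot\Delta_p\geq4.\]
Indeed, the sum is $-4+2\cdot4$ if $X=\Delta_p$, and is at least $2+2$ if $X=X_{p,a}$. The class $N=\sigma_qX+\Delta_p$ therefore satisfies $N^2\geq-4-4+8=0$ and $N\cdot L>0$. As $D_{m-1}^2=1$ and $D_{m-1}\cdot L>0$, the Hodge index theorem (here just the Cauchy--Schwarz inequality) gives $N\cdot D_{m-1}>0$. Using induction once more,
\[X\cdot D_m>-\Delta_p\cdot D_{m-1}=\Delta_p\cdot D_{m-2}>0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmFree}]
Let $\sigma_{p_m}\cdots\sigma_{p_1}$ be a non-empty word with $p_i\neq p_{i+1}$, and take $P=\{p_1,\dots,p_m\}$. By Lemma~\ref{Lem:Action} and Proposition~\ref{Prop:Pos},
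\[L\cdot D_i=(L+\Delta_{p_i})\cdot D_{i-1}>L\cdot D_{i-1}\qquad(1\leq i\leq m).\]
Hence $D_m\neq L$, and the word is not the identity.
\end{proof}

\end{document}
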